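\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{A -}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathscr{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Blow-up for SPDE systems with monotone semilinearity]{Blow-up and the critical exponent for SPDE systems with monotone semilinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parabolic systems with a monotone semilinear term of polynomial growth, driven by smooth additive noise, are considered. For a single real equation, monotonicity is known to give $L^p$-estimates in every dimension $d$ and for every degree of growth. It is shown that the same is true for all such systems if and only if $d\le4$ or the degree is at most $d/(d-4)$. For every larger degree the complex Ginzburg--Landau equation is a counterexample. With or without noise, it has solutions with smooth data that blow up in finite time and then carry a spiral singularity for a whole interval of time, although the nonlinearity is monotone. The blow-up is stable under radial perturbations. Moreover, a single Wiener process can make every radial solution blow up almost surely, and the unique invariant measure then gives positive mass to unbounded functions.
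\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article determines when monotonicity of the semilinear term guarantees regularity for the system of stochastic partial differential equations (SPDEs)
\begin{equation}\label{eq:system}
\begin{split}
du_t&=\big(A\Delta u_t-F(u_t)\big)dt+\sum_{k\in\mathbb N}g^k\,dW^k_t\quad\text{on }[0,\infty)\times\D,\\
u_t&=0\ \text{ on }\partial\D,\qquad u_0=\phi\ \text{ on }\D .
\end{split}
\end{equation}
The unknown takes values in $\R^N$ and $\D\subset\R^d$ is a smooth bounded domain. The matrix $A$ is constant with positive definite symmetric part. The function $F$ is monotone up to a linear term and grows like $|u|^{\alpha-1}$ for some $\alpha>2$. The basic example is the complex Ginzburg--Landau equation
\begin{equation}\label{eq:cgl}
du_t=\big(a\Delta u_t+cu_t-f(u_t)\big)dt+\sum_{k\in\mathbb N}g^k\,dW^k_t,\qquad f(u):=\beta|u|^{\alpha-2}u,
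\end{equation}
where $u$, $a$, $\beta$ are complex, $\Re a>0$ and $c\in\R$. Here $f$ is monotone exactly when $\cos(\arg\beta)\ge(\alpha-2)/\alpha$.

Monotonicity gives a unique global solution of \eqref{eq:system}, with Lipschitz dependence on $\phi\in L^2$. For one real equation it gives much more. Neelima and \v Si\v ska \cite{NS} proved $L^p$-estimates for all $p$, with no relation between $d$ and $\alpha$, and deduced two additional derivatives. Their model case is the real Ginzburg--Landau equation. We ask whether this freedom in $d$ and $\alpha$ survives for systems, and in particular for \eqref{eq:cgl}.

The answer is that it does not, and that the exact threshold is
\[
\alpha_c:=2+\frac4{d-4}\quad\text{if }d\ge5,\qquad \alpha_c:=\infty\quad\text{if }d\le4 .
\]
Our main result, Theorem~\ref{thm:blowup}, gives for every $d\ge5$ and every $\alpha>\alpha_c$ an explicit range of $a$ and $\beta$ for which $f$ is monotone and solutions of \eqref{eq:cgl} with smooth data blow up in finite time. The case $g=0$ is included. For instance, blow-up occurs for the cubic equation
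\begin{equation}\label{eq:example}
\partial_tu=(1+9i)\Delta u-(1-i\sqrt3)|u|^2u
\end{equation}
in a ball of $\R^7$, although this equation generates a semigroup of contractions in $L^2$. Theorem~\ref{thm:noise} shows that noise can make blow-up unavoidable: it then occurs almost surely for every radial initial condition, including $\phi=0$. Conversely, Theorem~\ref{thm:regular} shows that for $\alpha\le\alpha_c$ the solution of \eqref{eq:system} with smooth data stays bounded, and its supremum has moments of all orders.

In the proof of blow-up, monotonicity is what forces the singularity. Equation \eqref{eq:cgl} with $c=0$ and $g=0$ has an explicit unbounded steady state $S$, a multiple of $|x|^{-\gamma+i\omega}$. Monotonicity controls the distance from a solution to $S$ in $L^2$, whatever the solution does near the origin. We show that, after rescaling and up to a phase, this distance improves from each scale to the next. So a radial solution that is close to $S$ in $L^2$ at one scale must acquire the singularity of $S$.

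Let us describe earlier work. Boundedness for scalar SPDEs, with rough coefficients and gradient noise, is proved by Dareiotis and Gerencs\'er \cite{DG} and Gerencs\'er \cite{Ge}. For H\"older continuity see Agresti, Sauerbrey and Veraar \cite{ASV}. These arguments use the scalar structure. For the deterministic equation \eqref{eq:cgl}, the classical regions of global regularity are found in Doering, Gibbon and Levermore \cite{DGL} and Ginibre and Velo \cite{GV}. Okazawa and Yokota \cite{OY} constructed global strong solutions in the monotone case for all $d$ and $\alpha$. The closest work is that of Zelik \cite{Ze} and Kostianko, Sun and Zelik \cite{KSZ} on \eqref{eq:system} without noise. They obtain global $H^2$-estimates for every growth, which yield smoothness in the $H^2$-subcritical range. Theorem~\ref{thm:regular} adapts their approach to the presence of noise. To our knowledge it was not known, even for $g=0$, whether smooth solutions of a monotone system \eqref{eq:system} can blow up at all.

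The examples of blow-up for \eqref{eq:cgl} that we know of are not monotone. Masmoudi and Zaag \cite{MZ} treat $\Re\beta<0$. The self-similar solutions of Plech\'a\v c and \v Sver\'ak \cite{PS}, whose existence has been verified with computer assistance by Dahne and Figueras \cite{DF}, branch off from the focusing Schr\"odinger equation, where $\beta$ is imaginary. For defocusing Schr\"odinger equations, which are not monotone either, see Tao \cite{Tao} and Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}. Two of our tools are borrowed. Logarithmic spirals are an established source of counterexamples to regularity, see Frehse \cite{Fr} and Mooney \cite{Mo}, and we claim no novelty for the formula for $S$. The improvement from scale to scale follows the compactness method of Giusti and Miranda \cite{GM}, applied around a singular solution in the spirit of Allard and Almgren \cite{AA}.

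Section~\ref{sec:blowup} contains the setting and the proof of blow-up. Section~\ref{sec:noise} deals with almost sure blow-up and the invariant measure, and Section~\ref{sec:regular} with the range $\alpha\le\alpha_c$. Each section opens with its assumptions and its main theorem.

\section{Blow-up for the Ginzburg--Landau equation}\label{sec:blowup}

Let $W^k$, $k\in\mathbb N$, be independent real Wiener processes on a stochastic basis $(\Omega,\mathscr F,(\mathscr F_t),\PP)$. We write $|\cdot|_X$ for the norm of a space $X$ of functions of $x$, and $\|\cdot\|$ for norms in space and time. The Euclidean product is $\langle\cdot,\cdot\rangle$. We identify $\mathbb C$ with $\R^2$, so that $\langle\xi,\xi'\rangle=\Re(\xi\bar\xi')$. The ball of radius $r$ centred at the origin is $B_r$, and $Q_r:=(-r^2,0)\times B_r$. The value of $C$ may change between occurrences. Fix $K,\kappa>0$ and $\alpha>2$.

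\begin{assumption}\label{A:noise}
The functions $g^k:\D\to\R^N$ are deterministic and vanish outside a common compact subset of $\D$. Moreover $\sum_k|g^k|_{H^m}^2<\infty$ for every $m$.
\end{assumption}

\begin{assumption}\label{A:system}
We have $F\in C^1(\R^N;\R^N)$, $F(0)=0$ and, for all $u,\xi\in\R^N$,
\[
\langle A\xi,\xi\rangle\ge\kappa|\xi|^2,\qquad\langle F'(u)\xi,\xi\rangle\ge-K|\xi|^2 .
\]
On $\{|u|>K\}$ the function $F$ is of class $C^2$, $\langle F(u),u\rangle\ge\kappa|u|^\alpha$, and $|F^{(j)}(u)|\le K|u|^{\alpha-1-j}$ for $j=0,1,2$.
\end{assumption}

By A-\ref{A:noise}, the process $Z_t:=\sum_kg^kW_t^k$ has continuous paths in $C^2(\bar\D)$.

\begin{definition}
A solution of \eqref{eq:system} is a continuous adapted $L^2$-valued process $u$ with the following properties almost surely. It belongs to $L^2(0,T;H_0^1)\cap L^\alpha((0,T)\times\D)$ for every $T$, $u_0=\phi$, and $\partial_t(u-Z)=A\Delta u-F(u)$ in the sense of distributions.
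\end{definition}

Under A-\ref{A:noise} and A-\ref{A:system} there is a unique solution for each $\phi\in L^2$, by the theory of monotone operators \cite{Pa,KR,GS}. Now let $\phi\in C_0^\infty(\D)$. Truncating $F$ and using the mild formulation, one obtains in the usual way a stopping time $\tau>0$ such that $u$ is continuous on $[0,\tau)\times\bar\D$, and $\sup_{t<\tau}|u_t|_{L^\infty}=\infty$ if $\tau<\infty$. We call $\tau$ the \emph{blow-up time}. The solution $u$ continues to exist after $\tau$.

In this section and the next we consider \eqref{eq:cgl}. Put
\[
\gamma:=\frac2{\alpha-2},\qquad n:=d-2-2\gamma .
\]
Then $\alpha>\alpha_c$ is equivalent to $n>2$. Arguments of $a$ and $\beta$ are taken in $(-\frac\pi2,\frac\pi2)$.

\begin{assumption}\label{A:monotone}
The domain $\D$ is a ball centred at the origin and the $g^k$ are radial. Moreover $\Re a>0$, $\Re\beta>0$ and $\cos(\arg\beta)\ge(\alpha-2)/\alpha$.
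\end{assumption}

\begin{assumption}\label{A:angle}
We have $n>0$ and $\displaystyle|\arg a-\arg\beta|>\pi-\arcsin\frac n{d-2}$.
\end{assumption}

\begin{remark}\label{rem:monotone}
For $p\ge2$, $\Re b>0$ and $\xi=\xi_1+i\xi_2$,
\begin{equation}\label{eq:form}
\big\langle b(\xi+(p-2)\xi_1),\xi\big\rangle=\Re b\,\big((p-1)\xi_1^2+\xi_2^2\big)+(p-2)\Im b\,\xi_1\xi_2 .
\end{equation}
This form is non-negative if and only if $\cos(\arg b)\ge(p-2)/p$. Since
\begin{equation}\label{eq:fprime}
f'(u)(u\xi)=\beta|u|^{\alpha-2}u\big(\xi+(\alpha-2)\Re\xi\big),
\end{equation}
A-\ref{A:monotone} makes $f$ monotone. In particular A-\ref{A:system} holds for $F(u)=f(u)-cu$.
\end{remark}

\begin{remark}\label{rem:compatible}
There are $a,\beta$ satisfying both A-\ref{A:monotone} and A-\ref{A:angle} if and only if $\alpha>\alpha_c$. Indeed, $(\alpha-2)/\alpha=1/(1+\gamma)$, so under A-\ref{A:monotone} the supremum of $|\arg a-\arg\beta|$ is $\pi-\arcsin\frac1{1+\gamma}$. As $d-2=n+2\gamma$, the inequality $\frac1{1+\gamma}<\frac n{d-2}$ is the same as $n>2$. For \eqref{eq:example} we have $\gamma=1$, $n=3$, $\cos(\arg\beta)=\frac12$ and
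\[
\cos(\arg a-\arg\beta)=\frac{1-9\sqrt3}{2\sqrt{82}}<-\frac45,
\]
so both assumptions hold.
\end{remark}

Assume A-\ref{A:monotone} and A-\ref{A:angle}, so that $d\ge5$. For real $\omega$ we have $\Delta|x|^{-\gamma+i\omega}=\Lambda|x|^{-\gamma-2+i\omega}$ away from the origin, where
\[
\Lambda=-P+in\omega,\qquad P:=\gamma(n+\gamma)+\omega^2 .
\]
As $\omega$ increases from $\sqrt{\gamma(n+\gamma)}$ to $\infty$, the argument of $\Lambda$ increases from $\pi-\arcsin\frac n{d-2}$ to $\pi$. Changing the sign of $\omega$ conjugates $\Lambda$. Hence, by A-\ref{A:angle}, there is a unique $\omega$ with
\begin{equation}\label{eq:omega}
\omega^2>\gamma(n+\gamma)\qquad\text{and}\qquad a\Lambda/\beta\in(0,\infty).
\end{equation}
With this $\omega$ we define
\[
S(x):=(a\Lambda/\beta)^{\gamma/2}\,|x|^{-\gamma+i\omega}.
\]
Then $\beta|S|^{\alpha-2}=a\Lambda|x|^{-2}$, and so $a\Delta S=f(S)$ for $x\ne0$. Since $n>0$, we have $S\in H^1_{\rm loc}\cap L^\alpha_{\rm loc}$. Cutting off near the origin shows that $a\Delta S=f(S)$ in the sense of distributions on $\R^d$.

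Let $L^2_{\rm rad}$ be the space of radial functions in $L^2(\D;\mathbb C)$. By uniqueness, the solution stays radial if $\phi\in L^2_{\rm rad}$. We can now state the main theorem.

\begin{theorem}\label{thm:blowup}
Let A-\ref{A:noise}, A-\ref{A:monotone} and A-\ref{A:angle} hold. There are $\nu,C_*>0$, depending only on $d,\alpha,a,\beta$, with the following property. For all $T,\epsilon>0$ there exist $r\in(0,\sqrt{T/2}]$ and a non-empty open set $\mathcal U\subset L^2_{\rm rad}$ such that, for each $\phi\in\mathcal U$, with probability at least $1-\epsilon$ the solution of \eqref{eq:cgl} satisfies
\begin{equation}\label{eq:profile}
\big|u_t(x)-e^{i\theta_t}S(x)\big|\le C_*\Big(\frac{|x|}r\Big)^{\nu}|S(x)|,\qquad0<|x|\le\frac r2,
\end{equation}
for every $t\in[r^2,2r^2]$ and some $\theta_t\in\R$.
\end{theorem}

Being open, $\mathcal U$ contains functions in $C_0^\infty(\D)$. For these, $\tau\le r^2$ on the event in the theorem. Furthermore, \eqref{eq:profile} implies that $u_t\notin L^p$ for $p\ge d/\gamma$. By Sobolev embedding it also implies that $u_t\notin H^s$ for $s\ge\frac d2-\gamma$.

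The proof goes as follows.
\begin{enumerate}
\item Monotonicity gives local energy estimates for $u-S$ whose constants do not depend on the size of $u$ near the origin (Lemma~\ref{lem:energy}).
\item Radial finite energy solutions of the equation linearised at $S$ behave at the origin like an infinitesimal rotation of $S$ (Lemma~\ref{lem:linear}). Here the first condition in \eqref{eq:omega} is used.
\item By compactness this passes to the nonlinear equation (Lemma~\ref{lem:step}), and iteration gives a local criterion for a singularity (Theorem~\ref{thm:local}).
\item Solutions that start near a cut-off of $S$ meet the criterion (Lemma~\ref{lem:reach}).
\end{enumerate}

The first three steps are deterministic. By a \emph{local solution} we mean a triple $(u,z,c)$ with $c\in\R$ and $z\in C([-1,0];C^2(\bar B_1))$, where $u$ is radial,
\[
u\in C([-1,0];L^2(B_1))\cap L^2(-1,0;H^1(B_1))\cap L^\alpha(Q_1),
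\]
and
\begin{equation}\label{eq:local}
\partial_t(u-z)=a\Delta u+cu-f(u)\quad\text{in }Q_1 .
\end{equation}
We put
\[
\delta:=|c|+\sup_t|z_t|_{C^2(\bar B_1)},\qquad[w]_r:=r^{\gamma-1-d/2}\|w\|_{L^2(Q_r)} .
\]
Multiplying $u$ and $z$ by $e^{i\theta}$ gives another local solution. So does the rescaling
\begin{equation}\label{eq:scaling}
u^{(r)}_t(x):=r^{\gamma-i\omega}u_{r^2t}(rx),\qquad0<r\le1,
\end{equation}
if $z$ is rescaled in the same way and $c$ is replaced by $r^2c$. We have
\begin{equation}\label{eq:scaling2}
S^{(r)}=S,\qquad[w^{(r)}]_1=[w]_r,\qquad\delta^{(r)}\le r^{\min(\gamma,2)}\delta .
\end{equation}
Until the end of the proof of Theorem~\ref{thm:local}, constants depend only on $d,\alpha,a,\beta$. A cut-off for a cylinder is a smooth function with values in $[0,1]$ that vanishes near the side and the bottom of the cylinder.

\begin{lemma}\label{lem:energy}
If $(u,z,c)$ is a local solution with $[u-S]_1\le1$ and $\delta\le1$, then
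\begin{gather}
\sup_{-9/16\le t\le0}|u_t-S|_{L^2(B_{3/4})}+\|\nabla(u-S)\|_{L^2(Q_{3/4})}\le C\big([u-S]_1+\delta\big),\label{eq:energy1}\\
\sup_{-1/4\le t\le0}|\nabla u_t|_{L^2(B_{1/2})}\le C.\label{eq:energy2}
\end{gather}
\end{lemma}

\begin{proof}
The function $y:=u-S-z$ satisfies
\[
\partial_ty=a\Delta y-\big(f(u)-f(S+z)\big)+h,\qquad h:=a\Delta z+cu-\big(f(S+z)-f(S)\big).
\]
We have $|f(S+z)-f(S)|\le C\delta|x|^{-2}$ and $d\ge5$, so $\|h\|_{L^2(Q_1)}\le C\delta$. Let $\zeta$ be a cut-off for $Q_1$ equal to $1$ on $Q_{3/4}$, and test with $\zeta^2y$. Since $\langle f(u)-f(S+z),y\rangle\ge0$ and $\Re a>0$, Young's inequality gives \eqref{eq:energy1}.

Next, $v:=u-z$ satisfies $\partial_tv=a\Delta v-f(u)+\tilde h$, where $\tilde h:=a\Delta z+cu$ is bounded in $L^2(Q_1)$. We have $\langle f(u),v\rangle\ge C^{-1}|u|^\alpha-C$. Testing with $\zeta^2v$ therefore bounds $u$ in $L^\alpha(Q_{3/4})$, and hence $f(u)$ in $L^1(Q_{3/4})$.

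Now let $\zeta$ be a cut-off for $Q_{3/4}$ equal to $1$ on $Q_{1/2}$. Let $D^l$ be a spatial difference quotient with small step $l$. Apply $D^l$ to the equation for $v$ and test with $\zeta^2D^lv$. By monotonicity, at each time
\begin{align*}
-\int\langle D^lf(u),\zeta^2D^lv\rangle\,dx&\le\int\langle D^lf(u),\zeta^2D^lz\rangle\,dx\\
&=-\int\langle f(u),D^{-l}(\zeta^2D^lz)\rangle\,dx\le C|f(u)|_{L^1(B_{3/4})}.
\end{align*}
The term with $\tilde h$ is at most $|\tilde h|_{L^2}|\nabla(\zeta^2D^lv)|_{L^2}$ and is handled by Young's inequality. The terms in which a derivative falls on $\zeta$ are controlled by $\|\nabla v\|_{L^2(Q_{3/4})}\le C$. Thus $\sup_t|\zeta D^lv_t|_{L^2}\le C$, and $l\to0$ gives \eqref{eq:energy2}.
\end{proof}

\begin{lemma}\label{lem:linear}
There are $\nu_1,C_0>0$ with the following property. Let $w\in L^2(-\frac14,0;H^1(B_{1/2}))$ be radial, with $\|w\|_{L^2(Q_{1/2})}\le1$, and suppose that
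\begin{equation}\label{eq:linear}
\partial_tw=a\Delta w-f'(S)w\quad\text{in }Q_{1/2}\setminus\{x=0\}.
\end{equation}
Then there is $\theta\in\R$ such that $[w-i\theta S]_r\le C_0r^{\nu_1}$ for all $r\le\frac14$.
\end{lemma}

\begin{proof}
\emph{Step 1: time derivatives.} We have $|f'(S)|\le C|x|^{-2}$, and functions vanishing near the origin are dense in $H_0^1(B_{1/2})$. By Hardy's inequality, \eqref{eq:linear} therefore holds in $L^2(-\frac14,0;H^{-1}(B_{1/2}))$. Let $\zeta$ be a cut-off for a cylinder $Q\subset Q_{1/2}$. Since $\langle f'(S)\xi,\xi\rangle\ge0$, testing with $\zeta^{2j}w$ gives
\begin{equation}\label{eq:cacc}
\|\zeta^j\nabla w\|_{L^2}\le C_\zeta\|\zeta^{j-1}w\|_{L^2(Q)},\qquad j=1,2.
\end{equation}
The coefficients do not depend on $t$, so after mollifying in time we may assume that $\partial_tw$ is also a solution. Test \eqref{eq:linear} with $\zeta^2\partial_tw$. Hardy's inequality and \eqref{eq:cacc} for $\partial_tw$, with $j=2$, give
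\[
\|\zeta\partial_tw\|_{L^2}^2\le C\|w\|_{L^2H^1(Q)}\|\zeta^2\partial_tw\|_{L^2H^1(Q)}\le C_\zeta\|w\|_{L^2H^1(Q)}\|\zeta\partial_tw\|_{L^2}.
\]
Iterating this and \eqref{eq:cacc} on shrinking cylinders, and using Sobolev embedding in time, we obtain $|\partial_t^kw_t|_{H^1(B_{1/4})}\le C_k$ for all $k\ge0$ and $t\in[-\frac1{16},0]$. As $w$ is radial, it follows that
\begin{equation}\label{eq:radial}
|\partial_t^kw_t(x)|\le C_k|x|^{-(d-2)/2}\quad\text{in }Q_{1/4}.
\end{equation}

\emph{Step 2: the characteristic roots.} Write $w_t(x)=S(x)Y_t(s)$ with $s=\log|x|$. By \eqref{eq:fprime} and the identity $\beta|S|^{\alpha-2}=a\Lambda|x|^{-2}$, equation \eqref{eq:linear} becomes
\begin{equation}\label{eq:ode}
Y''+(n+2i\omega)Y'-\frac2\gamma\Lambda\Re Y=a^{-1}e^{2s}\partial_tY,\qquad s<\log\tfrac14,
\end{equation}
where primes denote derivatives in $s$. The same equation holds for each $\partial_t^kY$, and \eqref{eq:radial} says that $|\partial_t^kY|\le C_ke^{-ns/2}$.

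The left-hand side of \eqref{eq:ode} is a real system with constant coefficients for $(\Re Y,\Im Y)$. Its characteristic polynomial is
\[
\det\begin{pmatrix}\mu^2+n\mu+2P/\gamma&-2\omega\mu\\2\omega\mu-2n\omega/\gamma&\mu^2+n\mu\end{pmatrix}=\mu\,\Pi(\mu),
\]
where
\[
\Pi(\mu)=\mu(\mu+n)^2+\Big(\frac{2P}\gamma+4\omega^2\Big)\mu-\frac{2n}\gamma\big(\omega^2-\gamma(n+\gamma)\big).
\]
By \eqref{eq:omega}, $\Pi<0$ on $(-\infty,0]$. Also $\Pi$ is increasing on $[0,\infty)$. So $\Pi$ has exactly one real root $\mu_0$, which is simple and positive. The three roots add up to $-2n$, so the other two have real part $-n-\mu_0/2$. The root $\mu=0$ of $\mu\,\Pi(\mu)$ is simple, and corresponds to the constant solution $Y=i$.

\emph{Step 3: asymptotics.} Suppose that $|Y|\le Ce^{-ns/2}$ and that the right-hand side of \eqref{eq:ode} is bounded by $Ce^{bs}$, where $b>-n/2$ and $b\notin\{0,\mu_0\}$. Variation of constants gives a particular solution bounded by $Ce^{bs}$. The difference between $Y$ and this solution solves the homogeneous system and is $O(e^{-ns/2})$ as $s\to-\infty$. It therefore contains neither of the modes with real part $-n-\mu_0/2$. Hence
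\begin{equation}\label{eq:expansion}
|Y(s)-i\theta|\le C\big(e^{bs}+e^{\mu_0s}\big)\quad\text{for some }\theta\in\R\text{ with }|\theta|\le C.
\end{equation}

Apply this at each fixed $t$ to all the functions $\partial_t^kY$. If they are all $O(e^{b_0s})$ with $-n/2\le b_0<0$, we may take any admissible $b\le b_0+2$, and conclude that they are all $O(e^{\min(b,0)s})$. After finitely many steps we obtain $|\partial_t^kY|\le C_k$.

Finally use \eqref{eq:expansion} for $Y_0$, with $b\in\{1,2\}\setminus\{\mu_0\}$. It gives $|Y_0(s)-i\theta|\le Ce^{\nu_1s}$, where $\nu_1:=\min(\mu_0,1)$. Since $|Y_t-Y_0|\le C|t|$, we get $|w-i\theta S|\le Cr^{\nu_1}|S|$ in $Q_r$. As $[S]_r$ does not depend on $r$, the lemma follows.
\end{proof}

Fix $\nu>0$ with $2\nu<\min(\nu_1,\gamma)$. Then fix $\vartheta\in(0,\frac14)$ with $C_0\vartheta^{\nu_1}\le\frac12\vartheta^{2\nu}$.

\begin{lemma}\label{lem:step}
There is $\epsilon_0\in(0,1)$ with the following property. Let $0<\epsilon\le\epsilon_0$, and let $(u,z,c)$ be a local solution with $\delta\le\epsilon_0\epsilon$ and $[u-e^{i\theta}S]_1\le\epsilon$ for some $\theta\in\R$. Then $[u-e^{i\theta'}S]_\vartheta\le\vartheta^{2\nu}\epsilon$ for some $\theta'\in\R$.
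\end{lemma}

\begin{proof}
We may take $\theta=0$. If the lemma fails, there are local solutions $(u^j,z^j,c_j)$ and numbers $\epsilon_j\to0$ such that $\delta_j/\epsilon_j\to0$, $[u^j-S]_1\le\epsilon_j$ and
\begin{equation}\label{eq:contra}
[u^j-e^{i\theta'}S]_\vartheta>\vartheta^{2\nu}\epsilon_j\quad\text{for all }\theta'\in\R .
\end{equation}
Put $w^j:=(u^j-S-z^j)/\epsilon_j$. By \eqref{eq:energy1}, a subsequence converges weakly in $L^2(-\frac14,0;H^1(B_{1/2}))$ to a radial function $w$ with $\|w\|_{L^2(Q_{1/2})}\le1$.

Fix $\varrho\in(0,\frac12)$ and let $\mathcal A:=\{\varrho<|x|<\frac12\}$. By Lemma~\ref{lem:energy}, $u^j_t-S$ tends to zero in $L^2(\mathcal A)$ and is bounded in $H^1(\mathcal A)$, both uniformly in $t\in[-\frac14,0]$. These functions are radial, so we may use the one-dimensional inequality
\begin{equation}\label{eq:agmon}
|y|_{L^\infty}^2\le C|y|_{L^2}|y|_{H^1}.
\end{equation}
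It shows that $u^j\to S$ uniformly on $[-\frac14,0]\times\mathcal A$. On this set
\[
\partial_tw^j=a\Delta w^j-M_j\Big(w^j+\frac{z^j}{\epsilon_j}\Big)+\frac{a\Delta z^j+c_ju^j}{\epsilon_j},\qquad M_j:=\int_0^1f'\big(S+s(u^j-S)\big)ds.
\]
Here $M_j\to f'(S)$ uniformly, while $z^j/\epsilon_j$ and the last term tend to zero in $L^2$. Thus $\partial_tw^j$ is bounded in $L^2(-\frac14,0;H^{-1}(\mathcal A))$. By the Aubin--Lions lemma, $w^j\to w$ strongly in $L^2((-\frac14,0)\times\mathcal A)$. Since $\varrho$ is arbitrary, $w$ satisfies \eqref{eq:linear}.

Hardy's inequality gives $\|w^j\|_{L^2((-1/4,0)\times B_\varrho)}\le C\varrho$ uniformly in $j$. Hence $w^j\to w$ strongly in $L^2(Q_{1/2})$. With $\theta$ given by Lemma~\ref{lem:linear},
\[
\epsilon_j^{-1}[u^j-e^{i\epsilon_j\theta}S]_\vartheta\longrightarrow[w-i\theta S]_\vartheta\le\tfrac12\vartheta^{2\nu},
\]
which contradicts \eqref{eq:contra}.
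\end{proof}

\begin{theorem}\label{thm:local}
There are $\epsilon_1,C_*>0$ such that every local solution with $[u-S]_1+\delta\le\epsilon_1$ satisfies, at the final time $t=0$ and for some $\theta\in\R$,
\[
|u_0(x)-e^{i\theta}S(x)|\le C_*|x|^\nu|S(x)|,\qquad0<|x|\le\tfrac12 .
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:step} remains true if $\epsilon_0$ is decreased. Let $\epsilon_1:=\epsilon_0^2$ and $r_k:=\vartheta^k$. By \eqref{eq:scaling2} we have $\delta^{(r_k)}\le\epsilon_0^2r_k^{2\nu}$. Apply Lemma~\ref{lem:step} successively to $u^{(r_k)}$, with $\epsilon=\epsilon_0r_k^{2\nu}$. This gives numbers $\theta_k$ such that
\[
[u-e^{i\theta_k}S]_{r_k}\le\epsilon_0r_k^{2\nu},\qquad k\ge0.
\]
The triangle inequality on $Q_{r_{k+1}}$ gives $|e^{i\theta_{k+1}}-e^{i\theta_k}|\le C\epsilon_0r_k^{2\nu}$. Hence $e^{i\theta_k}$ converges to some $e^{i\theta}$, and
\[
[u-e^{i\theta}S]_r\le C\epsilon_0r^{2\nu}\quad\text{for all }r\in(0,1].
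\]
If $\epsilon_0$ is small, Lemma~\ref{lem:energy} applies to $e^{-i\theta}u^{(r)}$ for every $r$. On the annulus $\{\frac14<|x|<\frac12\}$ it bounds $u_0^{(r)}-e^{i\theta}S$ by $Cr^{2\nu}$ in $L^2$ and by $C$ in $H^1$. By \eqref{eq:agmon}, this function is bounded by $Cr^\nu$ on the closed annulus. Taking $r=2|x|$ gives the claim.
\end{proof}

We return to \eqref{eq:cgl}. Fix a radial $\chi\in C_0^\infty(\D)$ equal to $1$ near the origin, and let $\tilde S:=\chi S$. For $z\in C^2(\bar\D)$ define
\[
G(z):=a\Delta(\tilde S+z)+c(\tilde S+z)-f(\tilde S+z).
\]
The function $a\Delta\tilde S-f(\tilde S)$ is bounded and $|\tilde S|^{\alpha-2}\le C|x|^{-2}$. So, if $|z|_{C^2}\le M$, then
\begin{equation}\label{eq:G}
|G(z)|\le C_M\big(|x|^{-2}+|x|^{-\gamma}\big),\qquad|G(z)-G(0)|_{L^2}\le C_M|z|_{C^2}.
\end{equation}
In particular $G(z)\in L^2$. The constants here do not depend on $g$.

\begin{lemma}\label{lem:reach}
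For every $M\ge1$ and all sufficiently small $r>0$ there is $\eta>0$ with the following property. If $\phi\in L^2_{\rm rad}$, $|\phi-\tilde S|_{L^2}<\eta$ and $\sup_{t\le2r^2}|Z_t|_{C^2}\le M$, then \eqref{eq:profile} holds for every $t\in[r^2,2r^2]$. The statement is pathwise, and the choice of $r$ and $\eta$ does not depend on $g$.
\end{lemma}

\begin{proof}
The function $y:=u-Z-\tilde S$ vanishes on $\partial\D$ and satisfies
\begin{equation}\label{eq:y}
\partial_ty=a\Delta y+cy-\big(f(\tilde S+Z+y)-f(\tilde S+Z)\big)+G(Z).
\end{equation}
Let $\rho(x):=e^{-|x|/r}$, so that $|\nabla\rho|=\rho/r$. Test with $\rho y$. Monotonicity and Young's inequality give, for $r\le1$,
\[
\frac d{dt}\int\rho|y|^2dx\le\frac C{r^2}\int\rho|y|^2dx+r^2\int\rho|G(Z)|^2dx .
\]
By \eqref{eq:G}, the last integral is at most $C_M(r^{d-4}+r^{d-2\gamma})$. Take $r$ so small that $\chi=1$ on $B_r$. Gronwall's lemma then yields
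\[
r^{\gamma-d/2}|u_t-S|_{L^2(B_r)}\le Cr^{\gamma-d/2}\eta+C_M(r^\gamma+r^2),\qquad0\le t\le2r^2 .
\]
For $t\in[r^2,2r^2]$, rescale $u_{t+\cdot}$ and $Z_{t+\cdot}$ as in \eqref{eq:scaling}. We obtain a local solution for which
\[
[u-S]_1+\delta\le Cr^{\gamma-d/2}\eta+C_M(r^\gamma+r^2).
\]
This is at most $\epsilon_1$ if first $r$ and then $\eta$ is chosen small. Now apply Theorem~\ref{thm:local} and scale back.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Choose $M$ such that $\PP(\sup_{t\le T}|Z_t|_{C^2}\le M)\ge1-\epsilon$. Take $r\le\sqrt{T/2}$ and $\eta$ as in Lemma~\ref{lem:reach}. Let $\mathcal U$ be the open ball in $L^2_{\rm rad}$ with centre $\tilde S$ and radius $\eta$.
\end{proof}

\begin{remark}
The angle in A-\ref{A:angle} is the exact threshold for stationary singularities. Suppose that $n>0$ and that the reverse strict inequality holds. Then there are $p>(d-2)/\gamma$ and a unit complex number $\varsigma$ with $\Re(\varsigma\beta)\ge0$ and $\cos(\arg\varsigma a)>(p-2)/p$. Let $u\in H_0^1\cap L^\alpha$ solve $-a\Delta u+f(u)=h$ with $h$ bounded. Multiply the equation by $\varsigma$ and test with $\min(|u|,\ell)^{p-2}u$. By \eqref{eq:form} and Sobolev's inequality, letting $\ell\to\infty$ gives $u\in L^{pd/(d-2)}$. So $|u|^{\alpha-2}\in L^s$ for some $s>d/2$, and $u$ is bounded by elliptic regularity.

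We do not know whether time-dependent solutions can blow up in this complementary range of angles when $\alpha>\alpha_c$. Nor do we claim that finite time blow-up is stable under non-radial perturbations.
\end{remark}

\section{Almost sure blow-up and the invariant measure}\label{sec:noise}

Theorem~\ref{thm:blowup} requires a suitable initial condition. We now show that noise can remove this requirement. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $\D$.

\begin{assumption}\label{A:gap}
We have $\lambda:=\lambda_1\Re a-c>0$.
\end{assumption}

Under this assumption, monotonicity implies that any two solutions of \eqref{eq:cgl} satisfy
\begin{equation}\label{eq:contraction}
|u_t-\bar u_t|_{L^2}\le e^{-\lambda t}|u_0-\bar u_0|_{L^2}.
\end{equation}
Moreover, It\^o's formula and Jensen's inequality give
\[
\frac d{dt}\E|u_t|_{L^2}^2\le C-C^{-1}\big(\E|u_t|^2_{L^2}\big)^{\alpha/2}.
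\]
Since $\alpha>2$, there is a constant $L$ independent of $\phi$ such that
\begin{equation}\label{eq:down}
\E|u_t|_{L^2}^2\le L^2/2\quad\text{for all }t\ge1.
\end{equation}
By the standard argument for dissipative systems \cite[Chapter 6]{DPZ}, these two estimates give a unique invariant measure $\mathfrak m$ on $L^2$, to which the law of every solution converges weakly.

\begin{theorem}\label{thm:noise}
Let $a,\beta,c$ and $\D$ satisfy A-\ref{A:monotone} to A-\ref{A:gap}. There is a radial function $h\in C_0^\infty(\D;\mathbb C)$ with the following property. Suppose that the $g^k$ are radial and satisfy A-\ref{A:noise}, and that $h$ lies in the closure in $L^2$ of their real linear span. Then there are $T_1,r,p_0>0$ such that, for every $p\ge d/\gamma$:
\begin{enumerate}[(i)]
\item For every $\phi\in L^2_{\rm rad}$, almost surely there are infinitely many $j\in\mathbb N$ such that \eqref{eq:profile} holds for all $t\in[jT_1-r^2,jT_1]$. If also $\phi\in C_0^\infty(\D)$, then $\PP(\tau>jT_1)\le(1-p_0)^j$ for all $j$.
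\item For every $\phi\in L^2_{\rm rad}$ and every $t\ge T_1$, we have $\PP(u_t\notin L^p)\ge p_0$.
\item The invariant measure satisfies $\mathfrak m(L^2\setminus L^p)\ge p_0$.
\item For every $\phi\in L^2$, radial or not, $\limsup_{t\to\infty}|u_t|_{L^p}=\infty$ almost surely.
\end{enumerate}
\end{theorem}

The hypothesis holds for the one-dimensional noise $\epsilon h\,dW^1_t$, however small $\epsilon>0$ is. It also holds for every noise satisfying A-\ref{A:noise} whose span contains $h$ together with any number of other radial modes.

\begin{proof}
Fix $r$ and $\eta$ from Lemma~\ref{lem:reach} with $M=1$. Choose a radial $h\in C_0^\infty(\D)$ with $|h+G(0)|_{L^2}<\lambda\eta/4$. By hypothesis there is a finite real combination $\hat h$ of the $g^k$ satisfying the same inequality.

Let $\hat Z_t:=Z_t-t\hat h$ and $y:=u-\hat Z-\tilde S$. Then $y$ satisfies \eqref{eq:y} with $\hat Z$ in place of $Z$ and with the additional free term $\hat h$. Choose $T_0$ such that $e^{-\lambda T_0}(L+|\tilde S|_{L^2})<\eta/4$. By \eqref{eq:G} there is $\delta_0>0$ such that, on the event
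\[
\mathcal E:=\Big\{\sup_{t\le T_0}|\hat Z_t|_{C^2}\le\delta_0\Big\},
\]
we have $|G(\hat Z_t)+\hat h|_{L^2}\le\lambda\eta/2$ and $|\hat Z_t|_{L^2}\le\eta/4$ for $t\le T_0$. Testing with $y$ gives, on $\mathcal E$,
\[
|y_{T_0}|_{L^2}\le e^{-\lambda T_0}|\phi-\tilde S|_{L^2}+\eta/2 .
\]
Hence, on $\mathcal E$, the bound $|\phi|_{L^2}\le L$ implies $|u_{T_0}-\tilde S|_{L^2}<\eta$.

The support of a centred Gaussian measure contains its Cameron--Martin space. For the law of $Z$, this space contains both $t\mapsto t\hat h$ and $0$. So $\mathcal E$ and $\mathcal E':=\{\sup_{t\le2r^2}|Z_t|_{C^2}\le1\}$ have positive probability.

Put $T_1:=1+T_0+2r^2$ and $p_0:=\frac12\PP(\mathcal E)\PP(\mathcal E')$. Let $\phi$ be radial and $s\ge0$. Consider the event that $|u_{s+1}|_{L^2}\le L$, that $Z_{s+1+\cdot}-Z_{s+1}$ satisfies the condition defining $\mathcal E$, and that $Z_{s+1+T_0+\cdot}-Z_{s+1+T_0}$ satisfies the condition defining $\mathcal E'$. This event belongs to $\mathscr F_{s+T_1}$. By \eqref{eq:down} and independence of increments, its conditional probability given $\mathscr F_s$ is at least $p_0$. On this event, Lemma~\ref{lem:reach} gives \eqref{eq:profile} for all $t\in[s+T_1-r^2,s+T_1]$.

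Taking $s=t-T_1$ proves (ii). Taking $s=0,T_1,2T_1,\dots$ and using the conditional Borel--Cantelli lemma proves (i). The measure $\mathfrak m$ is the weak limit of the laws of the solution started from $0$, so it is carried by the closed subspace $L^2_{\rm rad}$. Thus (iii) follows from (ii) and invariance.

For (iv), let $\bar u$ be the solution started from $0$. By (i), almost surely there are times $t_j\to\infty$ with $|\bar u_{t_j}|\ge\frac12|S|$ on a fixed ball $B_{r_0}$. By \eqref{eq:contraction}, $u_{t_j}-\bar u_{t_j}\to0$ almost everywhere along a subsequence. Since $S\notin L^p(B_{r_0})$, Fatou's lemma shows that $|u_{t_j}|_{L^p}\to\infty$ along this subsequence.
\end{proof}

\section{$L^p$-estimates up to the critical exponent}\label{sec:regular}

We return to the general system \eqref{eq:system} on a smooth bounded domain. No symmetry is assumed.

\begin{theorem}\label{thm:regular}
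Let A-\ref{A:noise} and A-\ref{A:system} hold with $\alpha\le\alpha_c$, and let $\phi\in C_0^\infty(\D;\R^N)$. Then $\tau=\infty$ almost surely, and
\[
\E\sup_{t\le T}|u_t|_{L^\infty}^p<\infty\quad\text{for all }p,T<\infty .
\]
\end{theorem}

Together with Theorem~\ref{thm:blowup} and Remark~\ref{rem:compatible}, this settles the question raised in the introduction.

\begin{corollary}
Let $d\ge1$ and $\alpha>2$. The following are equivalent.
\begin{enumerate}[(i)]
\item For every system \eqref{eq:system} satisfying A-\ref{A:noise} and A-\ref{A:system}, and every $\phi\in C_0^\infty(\D)$, we have $\E\sup_{t\le T}|u_t|_{L^p}^p<\infty$ for all $p,T<\infty$.
\item For every such system and every such $\phi$, we have $\tau=\infty$ almost surely.
\item $\alpha\le\alpha_c$.
\end{enumerate}
\end{corollary}

In the deterministic theory \cite{Ze,KSZ} the $H^2$-estimate comes from a bound on $\partial_tu$. Here $u$ is not differentiable in time, and we estimate the main part of its drift instead. Let $\psi\in C_0^\infty(\R^N;[0,1])$ be equal to $1$ on $\{|u|\le K+1\}$, and put
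\[
F_1:=\psi F,\qquad F_2:=(1-\psi)F,\qquad w:=A\Delta u-F_2(u).
\]
Then $F_1$ is Lipschitz with compact support and $F_2\in C^2$. Also $\langle F_2(u),u\rangle\ge0$ and $\langle F_2'(u)\xi,\xi\rangle\ge-C|\xi|^2$. Fix $q>2$ so close to $2$ that
\begin{equation}\label{eq:q}
(q-2)|A|\le\kappa/2,\qquad q(\alpha-2)\le2(\alpha-1),\qquad H^1(\D)\subset L^q(\D).
\end{equation}
The next two lemmas hold for every $\alpha>2$.

\begin{lemma}\label{lem:elliptic}
Let $u\in H^2\cap H_0^1\cap L^\infty$ and $w=A\Delta u-F_2(u)$. Then
\begin{equation}\label{eq:H2}
|u|_{H^2}+\big||u|^{\alpha-1}\big|_{L^2}\le C(1+|w|_{L^2}).
\end{equation}
If $d\ge5$, there is $s>2d/(d-4)$, independent of $u$, such that
\begin{equation}\label{eq:Ls}
|u|_{L^s}\le C(1+|w|_{L^q}).
\end{equation}
\end{lemma}

\begin{proof}
Testing with $u$ gives $|u|_{H^1}\le C|w|_{L^2}$. Next, integration by parts gives $\int\langle F_2(u),\Delta u\rangle\,dx\le C|\nabla u|_{L^2}^2$. So testing with $\Delta u$ gives $|\Delta u|_{L^2}\le C|w|_{L^2}$. Then also $|F_2(u)|_{L^2}\le C|w|_{L^2}$. Since $|u|^{\alpha-1}\le C(1+|F_2(u)|)$, this proves \eqref{eq:H2}.

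For \eqref{eq:Ls} we may assume $w\in L^q$, so that $\Delta u\in L^q$. Let $x_0\in\bar\D$ and $\rho(x):=|x-x_0|^{-\epsilon}$, where $0<\epsilon<\min(1,d(1-2/q))$. Then $\int\rho|v|^2dx\le C_\epsilon|v|_{L^q}^2$ for every $v$. Let $I_j$ be the Riesz potential of order $j$, and extend $\Delta u$ by zero. The bounds on the Green function in \cite{GW} give $|u|\le CI_2|\Delta u|$ and $|\nabla u|\le CI_1|\Delta u|$. By the Stein--Weiss inequality \cite{SW},
\begin{equation}\label{eq:SW}
\int\frac{\rho|\nabla u|^2}{|x-x_0|^2}\,dx\le C\int\rho|\Delta u|^2dx,
\end{equation}
with $C$ independent of $x_0$ and of $\epsilon\in[0,1]$.

Test $A\Delta u=F_2(u)+w$ with $\operatorname{div}(\rho\nabla u)=\rho\Delta u+\nabla\rho\cdot\nabla u$. As $F_2(u)$ vanishes on $\partial\D$, the term with $F_2$ is at most $C\int\rho|\nabla u|^2dx$. We have $|\nabla\rho|=\epsilon\rho/|x-x_0|$, so \eqref{eq:SW} and Young's inequality give
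\[
\Big(\frac\kappa2-C\epsilon\Big)\int\rho|\Delta u|^2dx\le C\int\rho\big(|w|^2+|\nabla u|^2\big)dx\le C_\epsilon(1+|w|_{L^q})^2 .
\]
Fix $\epsilon$ small. It follows that
\[
\int_{B_r+x_0}|\Delta u|^2dx\le Cr^\epsilon(1+|w|_{L^q})^2\quad\text{for all }x_0\text{ and }r>0.
\]
Adams' theorem \cite{Ad} states that $I_2$ maps this Morrey space boundedly into $L^s_{\rm loc}$, where $\frac1s=\frac12-\frac2{d-\epsilon}$. This $s$ exceeds $2d/(d-4)$, and \eqref{eq:Ls} follows.
\end{proof}

\begin{lemma}\label{lem:drift}
Let A-\ref{A:noise} and A-\ref{A:system} hold and let $\phi\in C_0^\infty(\D)$. Then, for all $p,T<\infty$,
\[
\E\sup_{t<\tau\wedge T}|w_t|_{L^q}^p<\infty .
\]
\end{lemma}

\begin{proof}
We work up to the stopping time $\tau_\ell:=T\wedge\inf\{t:|u_t|_{L^\infty}\ge\ell\}$. The constants below do not depend on $\ell$.

Up to this time $F(u)\in L^2H_0^1$. The linear equation
\[
dy=A\Delta\big(y-F(u)\big)dt+\sum_kA\Delta g^k\,dW^k,\qquad y_0=A\Delta\phi,
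\]
therefore has a variational solution $y\in CL^2\cap L^2H_0^1$. By uniqueness for the linear equation solved by $u$, we have $y=A\Delta u$. Consequently $du=(w-F_1(u))dt+dZ$ for almost every $x$. Applying It\^o's formula to $F_2(u)$ pointwise, we find that $w\in CL^2\cap L^2H_0^1$ satisfies
\[
dw=\big(A\Delta w-A\Delta F_1(u)-F_2'(u)w+R\big)dt+\sum_k\Gamma^k\,dW^k,
\]
where
\[
R:=F_2'(u)F_1(u)-\frac12\sum_kF_2''(u)[g^k,g^k],\qquad\Gamma^k:=A\Delta g^k-F_2'(u)g^k .
\]
We have $|R|+|\Gamma|_{\ell^2}\le C(1+|u|^{\alpha-2})$ and $|\nabla F_1(u)|\le C|\nabla u|$. So \eqref{eq:q} and \eqref{eq:H2} give
\begin{equation}\label{eq:free}
|R|_{L^q}+\big||\Gamma|_{\ell^2}\big|_{L^q}+|\nabla F_1(u)|_{L^q}\le C(1+|w|_{L^2}).
\end{equation}

Let $m\in\{2,q\}$ and apply It\^o's formula to $X:=1+|w|_{L^m}^m$. For $m=q$ this is justified as in \cite[Section 2]{NS}: one uses \cite[Theorem 3.1]{Kr} with approximations of $|w|^q$ that are quadratic for large $|w|$. By \eqref{eq:q}, the term $A\Delta w$ contributes at most $-\frac{m\kappa}2\int|w|^{m-2}|\nabla w|^2dx$. This absorbs the gradient of $w$ in the term coming from $A\Delta F_1(u)$. The term $-F_2'(u)w$ contributes at most $CX$. With \eqref{eq:free} and H\"older's inequality we obtain
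\[
dX\le C\big(X+|w|_{L^2}^m\big)dt+d\mathscr M,\qquad d\langle\mathscr M\rangle\le C\big(X+|w|_{L^2}^m\big)^2dt,
\]
where $\mathscr M$ is a local martingale. For $m=2$, the Burkholder--Davis--Gundy inequality and Gronwall's lemma bound all moments of $\sup_{t\le\tau_\ell}|w_t|_{L^2}$. Using these bounds, the same argument applies for $m=q$. Now let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
There is $s>\frac d2(\alpha-2)$ such that all moments of
\[
U:=\sup_{t<\tau\wedge T}|u_t|_{L^s}
\]
are finite. For $d\ge5$ this follows from \eqref{eq:Ls} and Lemma~\ref{lem:drift}, because $\alpha\le\alpha_c$ means $\frac d2(\alpha-2)\le\frac{2d}{d-4}$. For $d\le4$ it follows from \eqref{eq:H2} and Lemma~\ref{lem:drift}, with $s$ as large as we like. Choose $m>\max(1,d/2)$ with $\alpha-2<s/m\le\alpha-1$.

The spectrum of $A$ lies in the open right half-plane. Write $e^{tA\Delta}$ as a Cauchy integral of the operators $e^{t\mu\Delta}$, with $\mu$ on a contour around this spectrum, where $\Delta$ is the Dirichlet Laplacian. The Gaussian bounds for complex times \cite[Theorem 3.4.8]{Da} then give
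\[
|e^{tA\Delta}v|_{L^\infty}\le C|v|_{L^\infty},\qquad|e^{tA\Delta}v|_{L^\infty}\le Ct^{-d/(2m)}|v|_{L^m}.
\]
Let $V_\ell:=\sup_{t\le\tau_\ell}|u_t|_{L^\infty}$. From the mild form of the equation for $u-Z$, and since $d/(2m)<1$,
\begin{align*}
V_\ell&\le C\Big(1+\sup_{t\le T}|Z_t|_{C^2}+\sup_{t\le\tau_\ell}|F(u_t)|_{L^m}\Big)\\
&\le C\Big(1+\sup_{t\le T}|Z_t|_{C^2}+U^{s/m}\,V_\ell^{\alpha-1-s/m}\Big).
\end{align*}
The exponent of $V_\ell$ lies in $[0,1)$. By Young's inequality, all moments of $V_\ell$ are bounded uniformly in $\ell$. Letting $\ell\to\infty$ completes the proof.
\end{proof}

\begin{remark}
By Lemmas~\ref{lem:elliptic} and~\ref{lem:drift}, the $H^2$-norm of the solution stays bounded up to the blow-up time for every $\alpha$. On the other hand, the solutions in Theorem~\ref{thm:blowup} lie outside $H^{d/2-\gamma}$ near the origin for a whole interval of time, and $\frac d2-\gamma$ decreases to $2$ as $\alpha$ decreases to $\alpha_c$. So for $d\ge5$ no interior $H^s$-estimate with $s>2$ holds for all monotone systems. In particular, the $H^3$-regularity proved in \cite{NS} does not extend to systems.
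\end{remark}

\end{document}
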